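\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{How localized can a two-dimensional lattice be? The optimal engineered disorder for a particle and for qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongest localization that on-site energies in a window of width $W$ can produce on a square lattice with hopping $J\ll W$. We treat a single particle and a lattice of qubits. With $\eps=J/W$, we prove that the smallest time-averaged loss of the local autocorrelation is $8\eps^2+\kappa\eps^{8/3}+O(\eps^{10/3})$, uniformly in the lattice size. The constant is the minimum of an explicit four-site problem: $\kappa\approx66.3$ for a particle and $\kappa\approx59.5$ for qubits. The optimum is reached by a chessboard whose two levels each split into four, on the scale $J^{2/3}W^{1/3}$, and every near-optimal potential has this structure locally. The result holds for all averaging times beyond $1/J$ for a particle, and up to $W^{-1}\exp[c\ln^2(W/J)]$ for qubits. Independent random perturbations of the chessboard are never optimal. The best single-particle pattern is optimal for qubits in the first term but not in the second.
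\end{abstract}

\maketitle

\section*{Introduction}

A random potential can stop a quantum particle from spreading \cite{Anderson}. In a programmable lattice the potential need not be left to chance, and one can ask which potential does this best. The question also arises in quantum processors with always-on couplings, where idle qubits are protected by detunings that must fit within a limited tuning range \cite{Berke}.

Berkane and Ashhab recently posed this optimization problem for the square lattice \cite{BA}. On $3\times3$ and $7\times7$ lattices they searched numerically for the potential that maximizes the return probability. They found a chessboard with a small irregular perturbation, proposed a perturbative cost function, and observed that the same patterns decouple a $3\times3$ qubit lattice. Their work leaves open how small the loss can be, which perturbation is best, and whether the answer survives on large lattices and at long times.

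Good potentials have been constructed before. Santos, Dykman, Shapiro and Izrailev localized excitations in a chain by splitting the energies into two bands and then splitting the bands repeatedly. They also estimated the leading $(J/W)^2$ loss \cite{Santos}. Craig and P\"oschel built bounded potentials with uniformly localized eigenstates by prescribing the spectrum \cite{Craig,Poschel}; see also Ref.~\cite{DG}. For transmon arrays, quasiperiodic patterns \cite{VD} and optimized frequency allocations \cite{Morvan,Kaur} have been studied, and a layout with two groups of four equally spaced frequencies has been proposed to avoid gate collisions \cite{Osman}. For interacting spins, slow dynamics has been proved in disordered chains \cite{DHMP} and, by McDonough, Lemm and Lucas, in general non-resonant systems of any dimension \cite{MLL}. In two dimensions the latter work reaches times $\exp[c\ln^{3/2}(W/J)]$. To our knowledge, none of these works identifies the optimum over all potentials.

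Here we solve the problem of Ref.~\cite{BA} to two orders in $J/W$, for a particle and for qubits. We prove a lower bound on the loss that holds for every potential, including resonant ones, and we construct a potential that meets it. For the construction we adapt the scheme of Refs.~\cite{Craig,Poschel} and the local Schrieffer--Wolff method of Refs.~\cite{ADHH,DHMP,MLL}.

We first define the two models and the quantity to be minimized. We then state the results, prove them in the section on perturbation theory, and close with their limitations.

\section*{Model and method}

\subsubsection{Tight binding Hamiltonian}

We take an $\ell\times\ell$ square lattice with periodic boundary conditions, where $\ell\ge8$ is a multiple of four. It has $n=\ell^2$ sites. We measure energies in units of $W$ and times in units of $1/W$, so that $W_i\in[0,1]$ and
\begin{equation}
H=H_0+\eps K,\qquad H_0=\sum_iW_iP_i,\qquad K=\sum_{\langle i,j\rangle}(a_i^\dagger a_j+a_j^\dagger a_i).
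\end{equation}
Here $a_i$ is the lowering operator of qubit $i$, $P_i=a_i^\dagger a_i$ and $Z_i=1-2P_i$. We write $i\sim j$ for neighbors and $d(i,j)$ for the graph distance. Two small energy scales will appear:
\begin{equation}
\delta=\eps^{2/3},\qquad \eta=\eps^{4/3}.
\end{equation}
Throughout, $\eps$ is smaller than an absolute constant. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, do not depend on $\eps$, the lattice size, the time or the potential.

\subsubsection{Localization in the single-particle sector}

For one particle we use the autocorrelation function of Ref.~\cite{BA},
\begin{equation}
\mathcal C(t)=\frac1n\sum_i\mathcal C_i(t),\qquad \mathcal C_i(t)=|\langle i|e^{-iHt}|i\rangle|^2 .
\end{equation}
The loss over a time window $T$ is
\begin{equation}
\Lambda(T)=\frac1n\sum_i\Lambda_i(T),\qquad \Lambda_i(T)=\int_0^\infty\frac{dt}{T}\,e^{-t/T}\,[1-\mathcal C_i(t)] .
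\label{eq:loss}
\end{equation}
The limit $T=\infty$ is the ordinary long-time average. The condition $T\ge1/\eps$ used below means that the window lasts at least one hopping time $1/J$.

\subsubsection{Localization in a qubit lattice}

In the full Hilbert space we use Eq.~\eqref{eq:loss} with
\begin{equation}
\mathcal C_i(t)=2^{-n}\,\mathrm{Tr}[Z_i(t)Z_i].
\end{equation}
Then $1-\mathcal C_i(t)$ is twice the probability that qubit $i$ is found flipped, averaged over all initial bit strings. Reference~\cite{BA} uses a global trace overlap instead. We use an error per qubit because it remains informative as $n\to\infty$. The labels $1$ and $Q$ distinguish the two models where needed.

\section*{Results}

We call the four neighbors of a site its \emph{star}. For four numbers $v_a\ge0$ placed on a star, define
\begin{equation}
G(v)=8\sum_{a=1}^4v_a+4\sum_{a<b}\frac{\beta_{ab}}{(v_a-v_b)^2},\qquad \kappa=\min_{v\ge0}G(v).
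\label{eq:G}
\end{equation}
For one particle, $\beta_{ab}=1$ if $a$ and $b$ are opposite each other and $\beta_{ab}=2$ otherwise. For qubits, $\beta_{ab}=1$ for all pairs. We show below that the minimizing values are unique:
\begin{align}
v^{(1)}&\approx(0,\ 0.727,\ 1.847,\ 2.952), & \kappa_1&\approx66.3,\nonumber\\
v^{(Q)}&\approx(0,\ 0.719,\ 1.582,\ 2.655), & \kappa_Q&\approx59.5.
\label{eq:values}
\end{align}
For one particle the two lowest values must be opposite each other. For qubits the arrangement on the star is free. Let $\mathcal M$ be the resulting finite set of minimizers, and let $T_*=\exp[\ln^2(1/\eps)/700]$.

\begin{theorem}
The minimum of the loss over all potentials $W_i\in[0,1]$ is
\begin{equation}
\min\Lambda(T)=8\eps^2+\kappa\,\eps^{8/3}+O(\eps^{10/3}).
\label{eq:main}
\end{equation}
For one particle this holds for $1/\eps\le T\le\infty$. For qubits it holds for $1/\eps\le T\le T_*$, and up to $T=\infty$ if $n\le\frac1{36}\ln(1/\eps)$. In each model, one potential attains the right-hand side over the whole range of $T$. The lower bound holds in both models for all $n$ and all $T\ge1/\eps$.
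\end{theorem}

The potential that attains Eq.~\eqref{eq:main} is obtained by tiling the lattice with
\begin{equation}
\begin{matrix}
\mathsf H_2&\mathsf L_3&\mathsf H_1&\mathsf L_4\\
\mathsf L_2&\mathsf H_4&\mathsf L_1&\mathsf H_3\\
\mathsf H_1&\mathsf L_4&\mathsf H_2&\mathsf L_3\\
\mathsf L_1&\mathsf H_3&\mathsf L_2&\mathsf H_4
\end{matrix}
\qquad\qquad \mathsf L_a=\delta v_a,\quad \mathsf H_a=1-\delta v_a,
\label{eq:tile}
\end{equation}
and then adding detunings of size $O(\eta)$ that remove higher-order resonances. Every star of this tiling contains the labels $1,2,3,4$, with $1$ opposite $2$. The resulting potential also controls each site at each time:
\begin{equation}
1-\mathcal C_i(t)\le16\eps^2+O(\eps^{8/3}).
\label{eq:uniform}
\end{equation}
This holds for all $t$ for one particle, and for $|t|\le T_*$ for qubits.

No essentially different local structure can compete. For any potential, let $u_i=\min(W_i,1-W_i)$, and let $v^{[j]}$ be the four values of $u_i/\delta$ on the star of $j$. We call a site \emph{regular} if it is detuned by more than $1/2$ from all four neighbors.

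\begin{theorem}
In either model, suppose that $\Lambda(T)\le8\eps^2+(\kappa+\theta)\eps^{8/3}$ for some $T\ge1/\eps$ and $\theta\ge0$. Then the fraction of irregular sites is at most $C\delta(\theta+\delta)$, and
\begin{equation}
\frac1n\sum_j\min\{1,\mathrm{dist}(v^{[j]},\mathcal M)^2\}\le C(\theta+\delta).
\end{equation}
\end{theorem}

Thus an optimal potential is a chessboard with a vanishing density of defects, and almost all of its stars carry nearly the values in Eq.~\eqref{eq:values}. The following consequences address the questions raised in Ref.~\cite{BA}.

\begin{corollary}
Let $T\ge1/\eps$.

(a) In both models, independent uniform energies give a mean loss of at least $c\eps$. Energies that are independent and identically distributed on each sublattice, with any distributions, give a mean loss of at least $8\eps^2+(\kappa+c)\eps^{8/3}$.

(b) Potentials with $\Lambda_1(T)=8\eps^2+[\kappa_1+o(1)]\eps^{8/3}$ have
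\[
\Lambda_Q(T)\ge8\eps^2+[G_Q(v^{(1)})-o(1)]\,\eps^{8/3},\qquad\text{where } G_Q(v^{(1)})\approx60.7>\kappa_Q .
\]
For $T\le T_*$, the tiling with $v=v^{(1)}$ and the same kind of fine detunings attains this value.

(c) For one particle, the minimum of the long-time mean of $[1-\mathcal C(t)]^2$, which is the cost used in Ref.~\cite{BA}, equals $(8\eps^2+\kappa_1\eps^{8/3})^2+O(\eps^{16/3}+\eps^4/n)$.
\end{corollary}

Part (b) makes precise the correspondence between the two models observed in Ref.~\cite{BA}. It is exact in the leading term and fails by about two percent in the second.

\section*{Perturbation Theory Analysis}

\paragraph*{Variational bounds.}
We equip operators with the inner product $\langle A,B\rangle=\mathrm{Tr}(A^\dagger B)$ in the one-particle sector, and $\langle A,B\rangle=4\cdot2^{-n}\mathrm{Tr}(A^\dagger B)$ for qubits. The corresponding norm is $\|\cdot\|$. The map $\LL=[H,\cdot\,]$ is self-adjoint, and in both models
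\[
1-\mathcal C_i(t)=\langle P_i,(1-\cos t\LL)P_i\rangle,\qquad
\Lambda_i(T)=\Big\langle P_i,\frac{T^2\LL^2}{1+T^2\LL^2}P_i\Big\rangle .
\]
Completing the square in each eigenspace of $\LL$ gives the standard variational bounds for a resolvent. For any real operators $X$ and $B$,
\begin{equation}
\mathcal F(X)-\frac{\|X\|^2}{T^2}\ \le\ \Lambda_i(T)\ \le\ \|P_i-B\|^2+T^2\|\LL B\|^2,
\label{eq:var}
\end{equation}
where $\mathcal F(X)=2\langle P_i,\LL X\rangle-\|\LL X\|^2$. At $T=\infty$ the upper bound applies when $\LL B=0$, and is a form of Mazur's inequality \cite{Mazur}. The lower bound is useful because $X$ can be strictly local, so resonances elsewhere in the lattice do not enter.

\paragraph*{First-order processes.}
Fix a site $i$. The index $j$ runs over its four neighbors and $k$ over the eight sites at distance two. Let $m_k\in\{1,2\}$ be the number of common neighbors of $i$ and $k$. Put $\beta_k=m_k$ for one particle and $\beta_k=1$ for qubits; these are the weights in Eq.~\eqref{eq:G}. Define
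\[
E_j=a_j^\dagger a_i,\qquad E_k=\sum_{j:\,i\sim j\sim k}a_k^\dagger Z_ja_i .
\]
For $x=j$ or $k$, set $g_x=E_x-E_x^\dagger$, $h_x=E_x+E_x^\dagger$ and $\omega_x=W_x-W_i$. These operators are mutually orthogonal, and
\begin{equation}
[H_0,g_x]=\omega_xh_x,\qquad \LL P_i=\eps\sum_jg_j,\qquad \|g_j\|^2=\|h_j\|^2=2,\qquad \|h_k\|^2=2m_k\beta_k .
\label{eq:algebra}
\end{equation}
The last identity is where the models differ. For one particle the paths to $k$ add coherently. For qubits they carry different operators $Z_j$ and are orthogonal.

Let $\Pi$ be the product of the $Z$ operators on one sublattice. Under conjugation by $\Pi$, the operators $K,g_j,h_j$ are odd and $g_k,h_k$ are even. Odd and even operators are orthogonal.

Take $X=\eps\sum_jp_jg_j$ with $p_j=1/\max(\omega_j^2,1/4)$. The odd part of $\LL X$ is $\eps\sum_jp_j\omega_jh_j$, and the even part is $O(\eps^2)$. Since $p_j\omega_j^2\le1$, Eq.~\eqref{eq:var} gives, for every potential and every $T\ge1/\eps$,
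\begin{equation}
\Lambda_i(T)\ge2\eps^2\sum_jp_j-C\eps^4 .
\label{eq:first}
\end{equation}

\paragraph*{Second-order processes.}
Suppose that $i$ is regular. Then $p_j=\omega_j^{-2}$, and all four $\omega_j$ have the same sign $s$. We use the better trial operator
\begin{equation}
X=\eps\sum_j\frac{g_j}{\omega_j^2}-s\eps^2\sum_kr_kg_k,\qquad r_k=\frac1{\max(\omega_k^2,\delta^2/25)} .
\label{eq:X}
\end{equation}
It satisfies $\|X\|=O(\delta)$ and $2\langle P_i,\LL X\rangle=4\eps^2\sum_j\omega_j^{-2}$. The odd and even parts of $\LL X$ are
\begin{equation}
(\LL X)_{\rm odd}=\eps\sum_j\frac{h_j}{\omega_j}-s\eps^3\sum_kr_k[K,g_k],\qquad
(\LL X)_{\rm even}=-s\eps^2\sum_kr_k\omega_kh_k+O(\eps^2).
\label{eq:LX}
\end{equation}
The identity $[a_k^\dagger a_j,a_j^\dagger a_i]=a_k^\dagger Z_ja_i$ shows that
\[
\langle h_j,[K,g_k]\rangle=\langle[K,h_j],g_k\rangle=
\begin{cases}2\beta_k,&j\sim k,\\0,&\text{otherwise.}\end{cases}
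\]
We also have $\eps^3r_k=O(\eps^{5/3})$ and $\eps^2r_k|\omega_k|=O(\eps^{4/3})$. Squaring the two parts in Eq.~\eqref{eq:LX} therefore gives
\begin{equation}
\mathcal F(X)=2\eps^2\sum_j\frac1{\omega_j^2}+\eps^4\sum_k\beta_kr_k\Big(4\sum_{j:\,i\sim j\sim k}\frac1{|\omega_j|}-2m_kr_k\omega_k^2\Big)+O(\eps^{10/3}).
\label{eq:F}
\end{equation}
The bracket is at least $2m_k$, because $|\omega_j|\le1$ and $r_k\omega_k^2\le1$. Moreover, $\|X\|^2/T^2=O(\eps^{10/3})$ for $T\ge1/\eps$. Hence every regular site obeys
\begin{equation}
\Lambda_i(T)\ge2\eps^2\Big[\sum_jp_j+\eps^2\sum_km_k\beta_kr_k\Big]-C\eps^{10/3}.
\label{eq:second}
\end{equation}
The bracket has the form of the perturbative cost function of Ref.~\cite{BA}. There, second neighbors receive a single weight of order $\eps$. The weights found here are of order $\eps^2$, and they depend on the direction and on the model.

\paragraph*{Graph connectivity and detunings.}
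If $|\omega_j|>1/2$, then $W_i$ and $W_j$ lie on opposite sides of $1/2$, and $|\omega_j|=1-u_i-u_j$. Convexity gives $p_j\ge1+2(u_i+u_j)$. If $|\omega_j|\le1/2$, then $p_j=4\ge2+2(u_i+u_j)$. Consequently
\[
2\eps^2\sum_jp_j\ge8\eps^2+4\eps^2\sum_j(u_i+u_j)+2\eps^2\chi_i,
\]
where $\chi_i=1$ at irregular sites and $\chi_i=0$ at regular ones.

Let $\tilde r_k$ be $r_k$ with $\omega_k$ replaced by $u_k-u_i$. If $i$ and its neighbors are all regular, then $W_i$ and $W_k$ lie on the same side of $1/2$, so $r_k=\tilde r_k$. At any other site, using $\tilde r_k$ in Eq.~\eqref{eq:second}, or adding the $\tilde r_k$ terms to Eq.~\eqref{eq:first}, costs at most $C\eps^{8/3}$. There are at most five such sites per irregular site, so half of the term $2\eps^2\chi_i$ pays for them.

We now average over $i$. Each site belongs to four stars, and each pair $\{i,k\}$ belongs to $m_k$ stars. With $f$ denoting the fraction of irregular sites, we obtain
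\begin{equation}
\Lambda(T)\ge8\eps^2+\eps^2f+\frac{\eps^{8/3}}{n}\sum_j\tilde G(v^{[j]})-C\eps^{10/3}.
\label{eq:lower}
\end{equation}
Here $\tilde G$ is $G$ with each $(v_a-v_b)^2$ replaced by $\max\{(v_a-v_b)^2,1/25\}$. The problem has been reduced to a single star.

\paragraph*{The optimal star.}
Order the values and write $\gamma_a=v_{a+1}-v_a$. Then
\[
\tfrac14G=8v_1+6\gamma_1+4\gamma_2+2\gamma_3+\sum_{a<b}\beta_{ab}(v_b-v_a)^{-2}.
\]
A minimizer has $v_1=0$. For a fixed arrangement on the star, $G$ is strictly convex in the gaps and diverges at the boundary of their range. Its minimizer is therefore the unique solution of
\begin{equation}
\sum_{a\le l<b}\frac{\beta_{ab}}{(v_b-v_a)^3}=4-l,\qquad l=1,2,3.
\label{eq:stat}
\end{equation}
For qubits all arrangements are equivalent. For one particle with $\beta_{12}=\beta_{34}=1$, substituting the values in Eq.~\eqref{eq:values} gives $G/4<16.58$. The quoted decimals can be checked by hand: they satisfy Eq.~\eqref{eq:stat} to within $0.004$ in both models.

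To exclude the other two single-particle arrangements we use $A\gamma+B\gamma^{-2}\ge3(A^2B/4)^{1/3}$. If $\beta_{13}=\beta_{24}=1$, keeping only consecutive pairs gives
\[
G/4\ge3(18^{1/3}+2+2^{1/3})>17.6 .
\]
If $\beta_{14}=\beta_{23}=1$, we also keep the pair $(1,3)$ and use $2/x^2\ge(3-x)/2$ with $x=\gamma_1+\gamma_2$. This gives
\[
G/4\ge\tfrac32+3\big[(121/8)^{1/3}+(49/16)^{1/3}+2^{1/3}\big]>17 .
\]
The description of $\mathcal M$ follows.

The minimizers of the two models differ. In Eq.~\eqref{eq:stat} with $l=2$, all weights equal $2$ for one particle and $1$ for qubits, so no $v$ solves both. Hence $G_Q(v^{(1)})>\kappa_Q$, independently of any rounding.

If two values lie within $1/5$ of each other, then $\tilde G\ge100>\kappa$. Thus $\tilde G$ has the same minimum and minimizers as $G$, and the optimal gaps exceed $1/5$. Near a minimizer, $\tilde G$ has a positive definite Hessian in the gaps and a positive slope in $v_1$. It is also continuous and diverges at infinity. Therefore
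\begin{equation}
\tilde G(v)\ge\kappa+c\min\{1,\mathrm{dist}(v,\mathcal M)^2\}.
\label{eq:stable}
\end{equation}
Equations \eqref{eq:lower} and \eqref{eq:stable} prove the lower bound in Theorem 1 and all of Theorem 2.

\paragraph*{Fine detunings.}
We turn to the upper bound. Let $w_i$ be the tiling \eqref{eq:tile}, with $v=v^{(1)}$ or $v^{(Q)}$. We set
\[
W_i=w_i\pm\eta(1+\xi_i),\qquad \xi_i\in[0,1],\qquad \lambda_i=W_i+\eps^2\sum_{j\sim i}\frac1{w_i-w_j},
\]
with the plus sign on the low sublattice and the minus sign on the high one. The $\xi_i$ can be chosen so that three conditions hold:
\begin{enumerate}
\item[(i)] $|\lambda_i-\lambda_j|\ge\eta/[32\,d(i,j)^3]$ for all $i\ne j$.
\item[(ii)] $|\sum_{i\in S}\sigma_iW_i|\ge\eta\,e^{-6|S|}$ for every connected set $S$ and every nonzero $\sigma\in\{0,\pm1\}^S$.
\item[(iii)] The differences $\lambda_i-\lambda_j$ with $i\ne j$ are all distinct.
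\end{enumerate}
To see this, fix the $\xi_i$ one at a time, and impose each condition when the last variable on which it depends is chosen. At most $4r$ sites lie at distance $r$ from $i$, so (i) excludes a set of $\xi_i$ of measure at most $\sum_r1/(4r^2)<0.42$. At most $16^r$ connected sets of size $r$ contain $i$, since each is traced by a walk of $2r-2$ steps. Hence (ii) excludes a measure of at most $2\sum_r(48e^{-6})^r<0.28$. Condition (iii) excludes finitely many points. An allowed value therefore always remains.

\paragraph*{Removing the lowest orders.}
Expand an operator in products of $1,Z_i,a_i,a_i^\dagger$. Each off-diagonal product is an eigenoperator of $[H_0,\cdot\,]$, with a frequency $\sum_i\sigma_iW_i$. Given a real symmetric off-diagonal $V$, let $A$ be obtained by dividing each of its terms by its frequency. Then $A$ is real antisymmetric and $[H_0,A]=V$. For any $\Phi$,
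\begin{equation}
e^A(H_0+V+\Phi)e^{-A}=H_0+\Phi+\sum_{p\ge1}\frac1{p!}\,\ad_A^p\Big(\frac{p}{p+1}V+\Phi\Big).
\label{eq:SW}
\end{equation}

First take $V=\eps K$ and $\Phi=0$, with generator $A_1=O(\eps)$. The result is $H_0+D_2+V_2+V_3+V_4$, where
\[
D_2=\sum_i\sum_{j\sim i}\frac{\eps^2P_i}{W_i-W_j},\qquad
V_2=\frac{\eps^2}2\sum_{\substack{i\sim j\sim k\\k\ne i}}\Big(\frac1{W_i-W_j}+\frac1{W_k-W_j}\Big)a_k^\dagger Z_ja_i,
\]
$V_3=\frac13\ad_{A_1}^2(\eps K)$, and $V_4$ collects the terms with $p\ge3$.

Next take $V=V_2+V_3$, with generator $A_2+A_3$. The frequencies in $V_2$ are at least $c\delta$ in magnitude, because $i$ and $k$ lie on one star. Each term of $V_3$ acts on at most four sites and changes the occupation of the high sublattice by an odd number, so its frequency is at least $1/2$ in magnitude. Thus the local terms of $A_2$ are $O(\eps^{4/3})$, and those of $A_3$ are $O(\eps^3)$. With $U_0=e^{A_2+A_3}e^{A_1}$,
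\begin{equation}
U_0HU_0^{T}=H_0+D_2+R .
\label{eq:R}
\end{equation}
The remainder $R$ consists of $V_4$ and the commutators generated in the second step. We bound it separately in each model below.

The generators have finite range and commute with the particle number. Taylor's formula and unitary invariance of the norm give, in both models,
\begin{align}
P_i-U_0^TP_iU_0&=[A_1+A_2,P_i]+O(\eps^2)\nonumber\\
&=\eps\sum_j\frac{h_j}{\omega_j}-s\eps^2\sum_k\frac{h_k}{\omega_k}+O(\eps^2).
\label{eq:dressed}
\end{align}
In the last step we used that $W_j-W_i$ and $W_j-W_k$ both equal $s+O(\delta)$.

\paragraph*{Higher-order processes for one particle.}
For a matrix $M$, let $|M|_\mu$ be the largest row or column sum of $e^{\mu d(i,j)}|M_{ij}|$. This norm is submultiplicative. Restricted to the one-particle sector, Eqs.~\eqref{eq:SW} and \eqref{eq:R} give $|U_0-1|_2=O(\eps)$ and $|R|_2=O(\eps^{4/3}\eps^2+\eps^4)$. The matrix $H_0+D_2$ differs from $\lambda=\mathrm{diag}(\lambda_i)$ by $O(\eps^2\eta)$. Therefore
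\[
U_0HU_0^T=\lambda+R_0,\qquad \rho_0:=|R_0|_2=O(\eps^{10/3}).
\]

Following Refs.~\cite{Craig,Poschel}, we keep $\lambda$ fixed and adjust the potential. Put $\mu_l=1+2^{-l}$. Suppose that $U_lH_lU_l^T=\lambda+R_l$, where $U_l$ is orthogonal, $|U_l-1|_{\mu_l}\le1/10$ and $|R_l|_{\mu_l}=\rho_l$. The iteration starts from $H$ at $l=0$.

On diagonal matrices, the map $D\mapsto\mathrm{diag}(U_lDU_l^T)$ is within $0.21$ of the identity. Hence there is a diagonal $D$, with entries at most $2\rho_l$ in magnitude, such that $R'=R_l+U_lDU_l^T$ has zero diagonal. It obeys $|R'|_{\mu_l}\le4\rho_l$. Add $D$ to the potential to obtain $H_{l+1}$, and set
\[
A_{ij}=\frac{R'_{ij}}{\lambda_i-\lambda_j},\qquad U_{l+1}=e^AU_l .
\]
Condition (i) gives $|A|_{\mu_{l+1}}\le C8^l\rho_l/\eta$. Equation \eqref{eq:SW}, with $\lambda$ in place of $H_0$, then gives $\rho_{l+1}\le C8^l\rho_l^2/\eta$.

Since $\rho_0/\eta=O(\eps^2)$, induction yields $\rho_l\le16^{-l}\rho_0$. The norms of the generators sum to $O(\eps^2)$, which preserves the hypothesis on $U_l$. The potential changes by $O(\eps^{10/3})\ll\eta$ in total, so it stays in $[0,1]$. In the limit we obtain a Hamiltonian, which we again call $H$, and an orthogonal matrix $U$ with
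\[
UHU^T=\lambda,\qquad |U-U_0|_1=O(\eps^2).
\]
The operator $B_i=U^TP_iU$ then satisfies
\begin{equation}
\LL B_i=0,\qquad \|B_i-U_0^TP_iU_0\|=O(\eps^2).
\label{eq:B1}
\end{equation}
The change in the potential alters the right-hand side of Eq.~\eqref{eq:dressed} by only $O(\eps^4)$.

\paragraph*{Higher-order processes for qubits.}
Write extensive operators as $\Phi=\sum_S\Phi_S$, where $\Phi_S$ acts on the connected set $S$. Let $|\Phi_S|$ be the sum of the absolute values of its coefficients in the product basis introduced above. This quantity is submultiplicative and bounds the operator norm. As in Ref.~\cite{ADHH}, define
\[
|\Phi|_\mu=\max_i\sum_{S\ni i}e^{\mu|S|}|\Phi_S| .
\]
Only overlapping terms contribute to a commutator, and we assign each contribution to the union of the two sets. Using $xe^{-\sigma x}\le1/(e\sigma)$, we find $|[A,\Phi]|_{\mu-\sigma}\le4|A|_\mu|\Phi|_\mu/(e\sigma)$ for $0<\sigma\le\mu$. Applying this $p$ times with $\sigma=1/p$ gives, for $\mu\ge1$,
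\[
|\ad_A^p\Phi|_{\mu-1}\le p!\,(4|A|_\mu)^p|\Phi|_\mu .
\]
If $|A|_\mu\le1/8$, the series in Eq.~\eqref{eq:SW} therefore obeys
\begin{equation}
|\text{series}|_{\mu-1}\le8|A|_\mu\,(|V|_\mu+|\Phi|_\mu).
\label{eq:series}
\end{equation}

Choose $\mu_0=\frac1{48}\ln(1/\eps)$ and $q=e^{\mu_0}$. At $\mu_0$, the norms of $A_1$ and $\eps K$ are $O(\eps q^2)$. Those of $D_2$, $V_2+V_3$ and $A_2+A_3$ are $O(\eps^2q)$, $O(\eps^2q^3)$ and $O(\eps^{4/3}q^3)$, respectively. Hence $|V_4|_{\mu_0-1}=O(\eps^4q^8)$, and
\[
|R|_{\mu_0-2}=O(\eps^{10/3}q^8)=O(\eps^{19/6}).
\]

Now suppose that the Hamiltonian has been brought to the form $H_0+D+R$, with $D$ diagonal, $|D|_\mu=O(\eps^2q)$ and $|R|_\mu=O(\eps^{19/6})$. Move the diagonal part of $R$ into $D$, and remove the rest with Eq.~\eqref{eq:SW}. Condition (ii) gives $|A|_{\mu-6}\le|R|_\mu/\eta$. By Eq.~\eqref{eq:series}, the new remainder satisfies
\[
|R_{\rm new}|_{\mu-7}\le C\,\frac{\eps^2q}{\eta}\,|R|_\mu\le\eps^{1/2}|R|_\mu .
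\]
The remainders decrease geometrically, so the bound on $D$ persists. We can repeat this step $N=\lfloor(\mu_0-2)/7\rfloor$ times. Since $\eps^{N/2}\le1/T_*$, the final remainder obeys $|R|_0=O(\eps^{19/6}/T_*)$.

Let $U$ be the product of all the rotations, and let $B_i=U^TP_iU$. Each rotation after $U_0$ moves $P_i$ by at most $2|A|_0$ in operator norm, and these amounts sum to $O(\eps^{19/6}/\eta)$. Since $H_0+D$ commutes with $P_i$,
\begin{equation}
\|\LL B_i\|=O(\eps^{19/6}/T_*),\qquad \|B_i-U_0^TP_iU_0\|=O(\eps^{11/6}).
\label{eq:BQ}
\end{equation}

Suppose in addition that $n\le\frac1{36}\ln(1/\eps)$. Condition (ii), applied to the whole lattice, separates the levels of $H_0$ by at least $\eps^{3/2}$. The operator norm of $D+R$ is $O(n\eps^2q)\ll\eps^{3/2}$, so the levels of $H$ are separated by at least $\eps^{3/2}/2$. Projecting $B_i$ onto the kernel of $\LL$ then changes it by at most $2\eps^{-3/2}\|\LL B_i\|=O(\eps^{5/3})$. In this case we use the projected operator, which is exactly conserved.

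\paragraph*{Matching the bounds.}
For the constructed potentials every site is regular and $r_k=\omega_k^{-2}$. Let $Y=P_i-B_i$, and take $X$ from Eq.~\eqref{eq:X}. Comparing Eq.~\eqref{eq:LX} with Eqs.~\eqref{eq:dressed}, \eqref{eq:B1} and \eqref{eq:BQ} gives $\|Y-\LL X\|=O(\eps^{5/3})$. Expanding the square, we find
\[
\|Y\|^2=\mathcal F(X)+\|Y-\LL X\|^2-2\langle\LL B_i,X\rangle=\mathcal F(X)+O(\eps^{10/3}).
\]
In the stated ranges of $T$, Eq.~\eqref{eq:var} thus yields $\Lambda_i(T)\le\mathcal F(X)+O(\eps^{10/3})$. Because $|\omega_j|=1-u_i-u_j$ with $u=O(\delta)$, Eq.~\eqref{eq:F} becomes
\[
\mathcal F(X)=8\eps^2+4\eps^2\sum_j(u_i+u_j)+2\eps^4\sum_k\frac{m_k\beta_k}{(u_i-u_k)^2}+O(\eps^{10/3}).
\]
On every star the $u_i$ equal $\delta v_a+O(\eta)$. Regrouping by stars, as before, gives
\begin{equation}
\Lambda(T)\le8\eps^2+G(v)\,\eps^{8/3}+O(\eps^{10/3}).
\label{eq:upper}
\end{equation}
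Choosing the minimizer of $G$ completes the proof of Theorem 1. Equation \eqref{eq:uniform} follows from
\[
1-\mathcal C_i(t)=\tfrac12\|P_i(t)-P_i\|^2\le\tfrac12\big(2\|Y\|+|t|\,\|\LL B_i\|\big)^2 .
\]

\paragraph*{Proof of the corollary.}
(a) Suppose that $|\omega_j|\le\eps$ for some neighbor $j$ of $i$. The trial operator $X=xg_j$ gives $\Lambda_i(T)\ge4\eps x-C\eps^2x^2$, so optimizing over $x$ gives $\Lambda_i(T)\ge c$. For independent uniform energies this event has probability at least $\eps$.

For the second claim, the four entries of $v^{[j]}$ are independent and identically distributed. The intervals of radius $1/10$ around the four optimal values are disjoint. The probability that each contains one entry is at most $4!/4^4=3/32$. Otherwise $\tilde G\ge\kappa+c$ by Eq.~\eqref{eq:stable}, and Eq.~\eqref{eq:lower} gives the claim.

(b) By Theorem 2, all but a vanishing fraction of the stars are within $o(1)$ of a permutation of $v^{(1)}$. The function $\tilde G_Q$ is continuous, nonnegative and symmetric, so Eq.~\eqref{eq:lower} for qubits gives the bound. It is attained by Eq.~\eqref{eq:upper} with $v=v^{(1)}$.

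(c) The long-time mean of $(1-\mathcal C)^2$ is $\Lambda(\infty)^2$ plus the variance of $\mathcal C$. Theorem 1 therefore gives the lower bound. For the constructed potential,
\[
\mathcal C(t)=\frac1n\sum_{a,b}M_{ab}\,e^{-i(\lambda_a-\lambda_b)t},\qquad M_{ab}=\sum_iU_{ai}^2U_{bi}^2 .
\]
By condition (iii), the variance is $n^{-2}\sum_{a\ne b}M_{ab}^2$. Each row of $M$ sums to one, and $M_{aa}\ge U_{aa}^4=1-O(\eps^2)$. The variance is therefore $O(\eps^4/n)$.

\section*{Conclusion}

The most localizing potential on the square lattice is an ordered eight-level pattern, corrected by much smaller detunings that remove distant resonances. Its shape results from a simple competition. Splitting a chessboard level by an amount $u$ costs $\eps^2u$ through reduced nearest-neighbor detunings, while second-order hopping costs $\eps^4/u^2$. The balance gives $u\sim\eps^{2/3}$, and Eq.~\eqref{eq:lower} shows that no potential can avoid it. Both costs can be assigned to stars, and one tiling optimizes all stars at once. This is why the constants can be found exactly.

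The results are asymptotic in $J/W$ and concern periodic lattices. We have not estimated the constant in the error term or optimized the one in $T_*$, so we make no quantitative claim for the small lattices at $J/W=0.01$ studied in Ref.~\cite{BA}. For qubits, our measure counts bit flips and does not include phase errors from residual $ZZ$ couplings. Whether a bounded potential can keep an infinite two-dimensional qubit lattice localized forever remains open. If it can, its loss still obeys the lower bound of Theorem 1.

\end{document}
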